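\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amsthm, amssymb, dsfont}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\bone}{\mathds 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Strong approximation of integrated supOU processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Grahovac and Kevei bounded the almost sure growth of integrated supOU processes under an integral condition of order $\gamma\le 2$. We show that for every $\gamma>2$ the same condition is necessary and sufficient for a non-Gaussian integrated supOU process to stay within $o(t^{1/\gamma})$ of a Brownian motion with drift. More generally, an explicit integral test decides every regular rate from $\log t$ to $\sqrt t$, and $o(\log t)$ is impossible. For $\gamma=2$ we obtain strong invariance principles, the law of the iterated logarithm and their converses, with no restriction on the small jumps. Purely Gaussian supOU processes obey a different test.

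\textit{AMS 2020 Subject Classifications:} 60F15, 60F17, 60G10, 60G57
\end{abstract}

\section{Introduction}

The \textit{supOU processes} of Barndorff-Nielsen \cite{Barn} are the stationary processes
\begin{equation}\label{eq:supOU}
X(t)=\iint_{(0,\infty)\times(-\infty,t]} e^{-x(t-s)}\Lambda(\dd x,\dd s),\qquad t\in\R.
\end{equation}
Here $\Lambda$ is an independently scattered random measure, and $\Lambda(B)$ is infinitely divisible with characteristic triplet $(\pi\times\Leb)(B)\cdot(a,b,\lambda)$. The measure $\pi$ on $(0,\infty)$ and the L\'evy measure $\lambda$ satisfy $\int x^{-1}\pi(\dd x)<\infty$ and $\int_{|z|>1}\log|z|\,\lambda(\dd z)<\infty$. The more mass $\pi$ has near zero, the longer is the memory of $X$. We exclude the trivial cases $\pi=0$ and $(b,\lambda)=(0,0)$.

Our subject is the long time behavior of the paths of
\[
X^*(t)=\int_0^t X(u)\,\dd u .
\]
Grahovac and Kevei \cite[Theorems 1 and 2]{GK} studied it for $b=0$ under the condition
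\begin{equation}\label{eq:gamma}
\iint_{(0,\infty)\times\R}\frac{|z|^\gamma}{x^\gamma}\bone(|z|>x)\,\pi(\dd x)\lambda(\dd z)<\infty ,
\end{equation}
with $\gamma\le2$. When the small jumps are summable, they proved that $X^*(t)-\E X^*(t)=o(t^{1/\gamma})$ a.s.\ for $\gamma\in(1,2)$, and they proved a law of the iterated logarithm (LIL) for $\gamma=2$. Otherwise their bound is $O(t^{1/\gamma}\log t)$, under a further restriction on the small jumps. Grahovac, Kevei and Mihal\v ci\'c \cite{GKM} extended these theorems to mixed moving averages, with the same range of $\gamma$ and the same logarithm.

Gaussian fluctuations prevent such a strong law for $\gamma\ge2$. We show that they are the only obstacle. If $\lambda\neq0$ and $\gamma>2$, then \eqref{eq:gamma} holds \emph{if and only if} there are constants $m,\sigma$ and a Brownian motion $W$ with
\begin{equation}\label{eq:intro}
X^*(t)-mt-\sigma W(t)=o(t^{1/\gamma})\quad\text{a.s.}
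\end{equation}
This is a special case of Theorem \ref{thm:main}, which characterizes all regular rates between $\log t$ and $\sqrt t$. Theorem \ref{thm:two} treats the endpoint $\gamma=2$. It upgrades the LIL of \cite{GK,GKM} to an approximation with error $o(\sqrt t)$, replaces their bound $\sqrt t\log t$ by the exact LIL, and gives the converse. Neither theorem restricts the small jumps or the Gaussian component, and $\pi$ may be infinite and irregular. Both extend to mixed moving averages, including trawl processes. Theorem \ref{thm:gauss} deals with $\lambda=0$. We do not consider $\gamma<2$.

For sums of iid variables the corresponding theory is due to Strassen \cite{Strassen}, Koml\'os, Major and Tusn\'ady \cite{KMT} and Major \cite{Major76,Major79}, with converses by B\'artfai \cite{Bartfai} and Breiman \cite{Breiman}. The role of truncated variances at rates close to $\sqrt t$ is known from \cite{Major79,Einmahl}. For dependent sequences there are general sufficient conditions, see \cite{Wu,MR,BLW,CDM} and the recent preprint \cite{Sharp} on sharp dependence conditions. Our criteria are of another kind, as they are necessary and sufficient for each individual process. They also apply when the functional dependence coefficients used in \cite{Wu,BLW} are not summable (Remark \ref{rem:dep}).

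Section \ref{sec:main} states the results, and Section \ref{sec:pre} collects the tools. Sections \ref{sec:p1}--\ref{sec:p3} contain the proofs of the three theorems. Mixed moving averages are discussed in the Appendix.

We write $c,C$ for positive constants whose values may vary, $m_p(\pi)=\int x^p\pi(\dd x)$, and $\overline Q(u)=Q((u,\infty))$. The statement $\int^\infty\cdots<\infty$ means that the integral converges from some point on. We use the conventions $e^{-1/0}=0$ and $e^{-1/\infty}=1$.

\section{The rate of approximation}\label{sec:main}

Let $\Lambda^G$ be the Gaussian part of $\Lambda$, and let $\mu$ be the Poisson random measure of its jumps, with intensity $\nu(\dd x,\dd s,\dd z)=\pi(\dd x)\,\dd s\,\lambda(\dd z)$. With $g(x,u)=e^{-xu}\bone(u\ge0)$, the stochastic Fubini theorem gives
\begin{equation}\label{eq:rep}
X^*(t)=\iint f_t(x,s)\Lambda(\dd x,\dd s),\qquad f_t(x,s)=\int_0^t g(x,u-s)\,\dd u .
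\end{equation}
To ensure that $X^*$ exists and \eqref{eq:rep} holds, we assume as in \cite[Section 4.1]{GKM} that $\int_{x>1}\int_{|z|>1}(1\wedge |z|/x)\lambda(\dd z)\pi(\dd x)<\infty$. This is automatic if $\pi$ is finite or $\E|X(0)|<\infty$.

A point $(x,s,z)$ of $\mu$ contributes $z/x$ in total to the integral of $X$. Let $\eta$ be the image of $\pi\times\lambda$ under $(x,z)\mapsto|z|/x$, and put
\begin{gather*}
\kappa=b+\int_\R z^2\lambda(\dd z),\qquad \sigma^2=\kappa\,m_{-2}(\pi)\in(0,\infty],\\
\delta(u)=\int_{(u,\infty)}y^2\eta(\dd y),\qquad D(u)=\int_{(0,1/u]}x^{-2}\pi(\dd x).
\end{gather*}
If $x_0$ is such that $\pi((0,x_0])>0$, then
\begin{equation}\label{eq:delta1}
c\int_{|z|>x_0u}z^2\lambda(\dd z)\le\delta(u)\le m_{-2}(\pi)\int_{|z|>\sqrt u}z^2\lambda(\dd z)+\kappa D(\sqrt u).
\end{equation}
When $\lambda\ne0$, we fix $z_0\in(0,1]$ with $\lambda(\{|z|\ge z_0\})>0$. Then
\begin{equation}\label{eq:delta2}
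\overline\eta(u)\ge c\,\pi((0,z_0/u)),\qquad \delta(u)\ge c\,D(2u/z_0).
\end{equation}
Hence, for $\lambda\neq0$, the following are equivalent: $\sigma<\infty$; $\delta(u)<\infty$ for some $u$; and \eqref{eq:gamma} with $\gamma=2$.

We call $X^*$ \emph{$O(r)$-approximable} if there are constants $m\in\R$, $\varsigma\ge0$ and, on an extension of the probability space, a standard Brownian motion $W$ such that
\begin{equation}\label{eq:approx}
X^*(t)-mt-\varsigma W(t)=O(r(t))\quad\text{a.s., as }t\to\infty .
\end{equation}
The term \emph{$o(r)$-approximable} is defined likewise. The joint law of $X$ and $W$ is arbitrary. A continuous positive function $r$ is \emph{admissible} if it is regularly varying at infinity and, for large $t$, the ratio $r(t)/\log t$ is nondecreasing and $r(t)/\sqrt t$ is nonincreasing. Its index is denoted by $\rho\in[0,1/2]$. Let
\[
I(r)=\int^\infty\left[\overline\eta(r(t))+\frac1t\exp\left\{-\frac{r(t)^2}{t\,\delta(r(t))^2}\right\}\right]\dd t .
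\]

\begin{theorem}\label{thm:main}
Assume that $\lambda\ne0$, and let $r$ be admissible.
\begin{enumerate}
\item $X^*$ is $O(r)$-approximable if and only if $I(Kr)<\infty$ for some $K>0$.
\item $X^*$ is $o(r)$-approximable if and only if $I(Kr)<\infty$ for all $K>0$ and $r(t)/\log t\to\infty$.
\end{enumerate}
In both cases necessarily $m=\E X(0)$ and $\varsigma=\sigma<\infty$.
\end{theorem}

The second term of $I$ matters only for rates very close to $\sqrt t$. To see this, modify $r$ on a bounded interval so that it is a multiple of $\sqrt t$ there, and let $H$ be its inverse. Then $H(y)/y^2$ is nondecreasing on $(0,\infty)$ and constant near zero. By Fubini's theorem, the first term of $I(r)$ is integrable if and only if $\int^\infty H\,\dd\eta<\infty$. In that case
\begin{equation}\label{eq:small}
\frac{t\,\delta(r(t))}{r(t)^2}\le\int_{(r(t),\infty)}H\,\dd\eta\to0 .
\end{equation}
So the second term can be omitted whenever $r(t)=O(\sqrt{t/\log\log t})$.

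The next result covers the rates from $\sqrt t$ to $\sqrt{t\log\log t}$, for every quadruple $(a,b,\lambda,\pi)$.

\begin{theorem}\label{thm:two}
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item $\sigma<\infty$;
\item $X^*(t)-mt-W(V(t))=o(\sqrt t)$ a.s.\ for some $m\in\R$, some deterministic $V(t)=O(t)$, and some Brownian motion $W$ on an extended space;
\item $X^*(t)-mt=O(\sqrt{t\log\log t})$ with positive probability for some $m\in\R$.
\end{enumerate}
If they hold, then
\begin{equation}\label{eq:LIL}
\limsup_{t\to\infty}\frac{|X^*(t)-\E X^*(t)|}{\sqrt{2t\log\log t}}=\sigma\quad\text{a.s.}
\end{equation}
\item Let $\tau\in[0,1/2]$. Then $X^*$ is $o(\sqrt t(\log\log t)^\tau)$-approximable if and only if
\begin{equation}\label{eq:tau}
\int_{|z|>u}z^2\lambda(\dd z)+D(u)=o\big((\log\log u)^{\tau-1/2}\big),\qquad u\to\infty .
\end{equation}
\end{enumerate}
\end{theorem}

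For $\tau=1/2$, condition \eqref{eq:tau} says that $\sigma<\infty$. Thus Strassen's invariance principle, and with it his functional LIL, needs no further assumption. (The constant in \eqref{eq:LIL} is printed as $\sqrt{\Var X^*(1)}$ in \cite[Theorem 1]{GK}. The proof there gives $\sigma$, in agreement with \cite{GKM}.)

Without jumps, the test is different. Put
\[
J(r)=\int^\infty\int_1^t\frac{D(h)^2}{h^2}\exp\left\{-\frac{r(t)^2}{hD(h)^2}\right\}\dd h\,\dd t .
\]

\begin{theorem}\label{thm:gauss}
Assume that $\lambda=0$, and let $r$ be admissible with index $\rho>0$. Then $X^*$ is $O(r)$-approximable if and only if $J(Kr)<\infty$ for some $K>0$. It is $o(r)$-approximable if and only if $J(Kr)<\infty$ for all $K>0$.
\end{theorem}

Slowly varying rates for purely Gaussian processes are not covered, and we leave them open. For the usual rates the tests take a simple form.

\begin{corollary}\label{cor:rates}
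Let $\gamma>2$ and $\beta\in(0,1]$.
\begin{enumerate}
\item If $\lambda\ne0$, then \eqref{eq:intro} is equivalent to \eqref{eq:gamma}, and also to
\[
m_{-\gamma}(\pi)<\infty\quad\text{and}\quad\int_{|z|>1}|z|^\gamma\lambda(\dd z)<\infty .
\]
\item If $\lambda\ne0$, then $X^*$ is $O((\log t)^{1/\beta})$-approximable if and only if for some $\theta>0$
\[
\iint e^{\theta(|z|/x)^\beta}\bone(|z|>x)\,\pi(\dd x)\lambda(\dd z)<\infty .
\]
\item If $\lambda=0$, then \eqref{eq:intro} is equivalent to $\int_1^\infty D(h)^{\gamma+2}h^{\gamma/2-2}\dd h<\infty$.
\end{enumerate}
Parts 1 and 3 remain true with $O$ in place of $o$ in \eqref{eq:intro}.
\end{corollary}

\begin{proof}
In parts 1 and 2, $I(Kr)<\infty$ means that $\int^\infty H(y/K)\eta(\dd y)<\infty$. This forces $\int y^2\eta(\dd y)<\infty$, so bounded values of $y$ play no role. It remains to note that $\int y^\gamma\eta(\dd y)=m_{-\gamma}(\pi)\int|z|^\gamma\lambda(\dd z)$.

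For part 3, let $s(h)=\sqrt hD(h)$, so that the stated integral is $\int_1^\infty s(h)^{\gamma+2}h^{-3}\dd h$. The integral $\int_h^\infty\exp\{-K^2t^{2/\gamma}/s(h)^2\}\dd t$ is at most $Cs(h)^\gamma$, and it is at least $cs(h)^\gamma$ when $s(h)^\gamma\ge h$. For the other values of $h$ we have $s(h)^{\gamma+2}h^{-3}\le h^{2/\gamma-2}$, which is integrable. Now apply Theorem \ref{thm:gauss}.
\end{proof}

For example, let $\pi((0,x])\asymp x^{1+\alpha}$ as $x\downarrow0$, with $\alpha>1$, and let $\int_{|z|>1}|z|^{1+\alpha}\lambda(\dd z)<\infty$. Then, for $\gamma>2$, \eqref{eq:intro} holds if and only if
\[
\frac1\gamma>\begin{cases}
\frac1{1+\alpha},&\text{if }\lambda\ne0,\\[3pt]
\frac{3-2\alpha}{4\alpha-2},&\text{if }\lambda=0 .
\end{cases}
\]

\begin{remark}\label{rem:dep}
Let $\lambda\neq0$. With probability of order $\pi((0,1/n])$, the strip $0<s\le1$ contains a point with $|z|\ge z_0$ and $x\le1/n$. Hence the $L^\gamma$ functional dependence coefficient of $X^*(n+1)-X^*(n)$ on this strip is at least $c\,\pi((0,1/n])^{1/\gamma}$. If $\pi((0,x])\asymp x^\gamma(\log x)^{-2}$, these coefficients are not summable, although $m_{-\gamma}(\pi)<\infty$.
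\end{remark}

\section{Preliminaries}\label{sec:pre}

In Sections \ref{sec:pre}--\ref{sec:p2} we use only that $g$ is nonnegative, vanishes for $u<0$, and satisfies
\begin{equation}\label{eq:g}
\int g(x,u)\,\dd u=\frac1x,\qquad\int u\,g(x,u)\,\dd u\le\frac A{x^2},\qquad\int g(x,u)^2\,\dd u\le\frac Ax
\end{equation}
with a constant $A\ge1$. For supOU processes $A=1$. Since $f_t(x,s)=\int g(x,u)\bone(0<s+u\le t)\dd u$, it follows that
\begin{equation}\label{eq:f}
0\le f_t\le\frac1x,\qquad\int f_t\,\dd s=\frac tx,\qquad\int\big|xf_t-\bone(0<s\le t)\big|\dd s\le\frac{2A}x .
\end{equation}
Couplings with a common marginal will be glued together without further comment.

Suppose that $\sigma<\infty$. For a level $v>0$ and a Borel set $B\subset(0,\infty)$, define
\begin{gather*}
\Lambda_v(\dd x,\dd s)=\Lambda^G(\dd x,\dd s)+\int_{|z|\le vx}z\,(\mu-\nu)(\dd x,\dd s,\dd z),\\
Y_B(t)=\iint_{B\times\R}f_t\,\dd\Lambda_v,\qquad L_B(t)=\iint_{B\times(0,t]}x^{-1}\dd\Lambda_v .
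\end{gather*}
The process $Y_B$ is the time integral of a centered stationary process, and $L_B$ is a centered L\'evy process with jumps bounded by $v$. The first lemma shows that they are close.

\begin{lemma}\label{lem:max}
Let $0<h\le T$, let $\theta,u>0$, and put $q(x)=b+\int_{|z|\le vx}z^2e^{\theta|z|/x}\lambda(\dd z)$. Then
\[
\p\Big(\sup_{t\le T}|Y_B(t)-L_B(t)|>3u\Big)\le\frac{12T}h\exp\left\{-\theta u+A\theta^2\int_B\Big(h\vee\frac1x\Big)\frac{q(x)}{x^2}\pi(\dd x)\right\}.
\]
\end{lemma}

\begin{proof}
Write the exponential on the right as $e^{-\theta u}M$. By \eqref{eq:f}, each of $Y_B(t)-L_B(t)$, $Y_B(h)$ and $L_B(h)$ is the $\Lambda_v$-integral of a function $\phi$ with $|\phi|\le1/x$ and $\int\phi^2\dd s\le2A(h\vee x^{-1})x^{-2}$. As $e^w-1-w\le w^2e^{|w|}/2$, their moment generating functions at $\pm\theta$ are at most $M$. Markov's and Doob's inequalities give
\[
\p(|Y_B(t)-L_B(t)|>u)\le2e^{-\theta u}M,\qquad\p\Big(\sup_{t\le h}|L_B(t)|>u\Big)\le2e^{-\theta u}M .
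\]
The second bound also holds for $Y_B$, by the argument of Newman and Wright \cite{NW}. The increments of $Y_B$ are limits of nonnegative linear combinations of independent variables, so they are associated \cite{EPW}. Let $S_j=Y_B(jh/n)$ and $\chi_j=\bone(\max_{i\le j}S_i>u)$. Then
\[
e^{\theta u}\chi_n\le e^{\theta S_n}-\sum_{j<n}\chi_j(e^{\theta S_{j+1}}-e^{\theta S_j})\le e^{\theta S_n}-\theta\sum_{j<n}\chi_je^{\theta S_j}(S_{j+1}-S_j).
\]
By association, each term of the last sum has nonnegative mean. Thus $\E\chi_n\le e^{-\theta u}M$. Let $n\to\infty$ along powers of two, and repeat the argument for $-Y_B$. Finally, cover $[0,T]$ by at most $2T/h$ intervals of length $h$ and use stationarity of the increments.
\end{proof}

We use the following theorem of Sakhanenko \cite{Sakh}, see also \cite[Theorem 1]{Zaitsev}. Let $\xi_1,\dots,\xi_n$ be independent and centered, with $\theta\,\E|\xi_i|^3e^{\theta|\xi_i|}\le\E\xi_i^2$ for all $i$. Then they can be coupled with independent centered normal variables $\zeta_i$ of the same variances so that
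\[
\E\exp\Big\{c_0\theta\max_{j\le n}\Big|\sum_{i\le j}(\xi_i-\zeta_i)\Big|\Big\}\le1+\theta\Big(\sum_{i\le n}\E\xi_i^2\Big)^{1/2},
\]
where $c_0>0$ is an absolute constant.

\begin{lemma}\label{lem:sakh}
Let $L$ be a centered L\'evy process with $\Var L(1)=s^2$ and L\'evy measure $\eta_L$ supported by $[-v,v]$. Let $\theta>0$ satisfy $\theta\int|y|^3e^{\theta|y|}\eta_L(\dd y)<s^2$. For all $T,u>0$ there is a Brownian motion $W$ such that
\[
\p\Big(\sup_{t\le T}|L(t)-sW(t)|>u+2v\Big)\le2(1+\theta s\sqrt T)e^{-c_0\theta u}.
\]
\end{lemma}

\begin{proof}
The function $\phi(y)=|y|^3e^{\theta|y|}$ is $C^2$ and $\phi(0)=\phi'(0)=\phi''(0)=0$. Dynkin's formula gives $h^{-1}\E\phi(L(h))\to\int\phi\,\dd\eta_L$ as $h\downarrow0$. So, for large $n$, Sakhanenko's theorem applies to the increments of $L$ along the grid of mesh $T/n$. Complete the normal variables to $sW$ by Brownian bridges. The probability that on some cell the oscillation of $L$ exceeds $3v/2$, or that of $sW$ exceeds $v/2$, tends to zero as $n\to\infty$. It suffices to take $n$ large.
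\end{proof}

The next two lemmas yield the converse statements. The first is in the spirit of \cite{RS}: large jumps of an infinitely divisible process cannot cancel.

\begin{lemma}\label{lem:jumps}
Let $\xi_n=\iint\phi_n\dd\Lambda-a_n$, where the $a_n$ are constants. If $\p(\limsup_n|\xi_n|<K)>3/4$, then $\nu(\{\sup_n|z\phi_n(x,s)|>2K\})<\infty$.
\end{lemma}

\begin{proof}
Let $\tilde\xi_n=\iint\phi_n\dd(\Lambda-\Lambda')$, where $\Lambda'$ is an independent copy of $\Lambda$. For some $N$ we have $p:=\p(\sup_{n\ge N}|\tilde\xi_n|>2K)<1/2$. The sets $E_n=\{|z\phi_n|>2K\}$ have finite $\nu$-measure, because $\phi_n$ is $\Lambda$-integrable. Let $E=E_N\cup\dots\cup E_{N'}$.

The jump measure of $\Lambda-\Lambda'$ has a point in $E$ with probability $1-e^{-2\nu(E)}$. Changing the sign of $z$ at the earliest such point preserves the law, and it moves some $\tilde\xi_n$ with $n\ge N$ by more than $4K$. Hence $1-e^{-2\nu(E)}\le2p<1$. Let $N'\to\infty$.
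\end{proof}

\begin{lemma}\label{lem:gauss}
Let $(\zeta_n)$ be iid standard normal. Let $(\zeta_n')$ be a centered Gaussian sequence whose covariance matrix is dominated by the identity, with $\Var\zeta_n'\le(1-d_n)^2$ and $d_n\in[0,1]$. Let $e_n>0$. Suppose that in some coupling, with positive probability, $|\zeta_n-\zeta_n'|\le e_n$ for all large $n$. Then
\[
\sum_nd_n^2\exp\{-2e_n^2/d_n^2\}<\infty .
\]
\end{lemma}

\begin{proof}
Discard the indices with $d_n=0$. Put $u_n=e_n/d_n$, $w_n=d_n\E(|\zeta_n|-u_n)_+$, and
\[
Z_N=\sum_{n\le N}w_n\big[(|\zeta_n|-u_n)_+-(|\zeta'_n|-(1-d_n)u_n)_+\big].
\]
The bracket is nonpositive when $|\zeta_n-\zeta_n'|\le e_n$, so $\sup_NZ_N<\infty$ with positive probability. By scaling, $\E Z_N\ge M_N:=\sum_{n\le N}w_n^2$. The Gaussian Poincar\'e inequality, applied to each of the two sequences separately, gives $\Var Z_N\le4M_N$. If $M_N\to\infty$, then $Z_N\to\infty$ in probability, which is impossible. Since $w_n\ge c\,d_ne^{-u_n^2}$, the claim follows.
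\end{proof}

The last lemma allows us to pass from $O$ to $o$.

\begin{lemma}\label{lem:diag}
Let $r$ be admissible with $w(t):=r(t)/\log t\to\infty$, and let $F(t,u)\ge0$ be nonincreasing in $u$. If $\int^\infty F(t,Kr(t))\dd t<\infty$ for all $K>0$, then $\int^\infty F(t,\tilde r(t))\dd t<\infty$ for some admissible $\tilde r=o(r)$ of the same index.
\end{lemma}

\begin{proof}
Choose $t_n\uparrow\infty$ with $\int_{t_n}^\infty F(t,r(t)/(n+1))\dd t\le2^{-n}$ and $w(t_{n+1})\ge e\,w(t_n)$. Set $\varphi(w(t_n))=1/n$, and interpolate $\log\varphi$ linearly in $\log w$. The slope on the $n$th piece lies in $[-1/n,0]$. So $\varphi$ is slowly varying and nonincreasing, and $w\varphi(w)$ is nondecreasing. Take $\tilde r(t)=r(t)\varphi(w(t))$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:p1}

We cut time into blocks on which $r$ doubles. On each block we remove the large jumps and the components that decay too slowly, replace the rest by a L\'evy process, and couple this with a Brownian motion. This is Lemma \ref{lem:block}. As in \cite{Major79,Einmahl}, the truncation lowers the variance, and Lemma \ref{lem:var} determines when the loss can be ignored. Lemmas \ref{lem:nec} and \ref{lem:log} give the remaining necessary conditions.

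Until Lemma \ref{lem:nec} we allow $\lambda=0$. Let $r$ be admissible, with inverse $H$ as in Section \ref{sec:main}, and assume that
\begin{equation}\label{eq:M}
\sigma<\infty\quad\text{and}\quad\int^\infty\big[\overline\eta(r(t))+\pi((0,1/r(t)))\big]\dd t<\infty .
\end{equation}
Then $\int H\,\dd\eta$ and $\int H(1/x)\pi(\dd x)$ are finite. Put $T_k=H(2^k)$. We have $T_{k+1}\ge4T_k$, and $T_{k+1}/T_k\to4$ if $\rho=1/2$. Define
\[
\sigma_k^2=\int_{(1/T_k,\infty)}\Big(b+\int_{|z|\le2^kx}z^2\lambda(\dd z)\Big)x^{-2}\pi(\dd x),\qquad d_k=1-\frac{\sigma_k}\sigma .
\]
The sequence $d_k$ is nonincreasing. From the definition and the monotonicity of $H(y)/y^2$,
\begin{equation}\label{eq:dk}
d_k\asymp\delta(2^k)+D(T_k),\qquad\delta(2^k)+D(2^k)\le C4^k/T_k .
\end{equation}
Fix a large $k_0$. Let $\sigma(s)=\sigma_k$ on $(T_{k-1},T_k]$ for $k>k_0$, and $\sigma(s)=\sigma$ on $[0,T_{k_0}]$.

\begin{lemma}\label{lem:block}
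Under \eqref{eq:M} there is a Brownian motion $W$ such that, with $G(t)=\int_0^t\sigma(s)\dd W(s)$,
\[
X^*(t)-\E X^*(t)-G(t)=O(r(t))\quad\text{a.s.}
\]
\end{lemma}

\begin{proof}
Write $v=2^k$ and $T=T_k$, where $k$ is large, so that $T\ge v$. Put
\[
\eps_k=2^{-k}+\frac Tv\int_{(v,\infty)}y\,\eta(\dd y)+\frac T{v^2}\int_{(0,1/v]}\Big(Tx\wedge\frac1{Tx}\Big)x^{-2}\pi(\dd x).
\]
Since $T/v^2\le H(y)/y^2$ for $y\ge v$,
\[
\eps_k\le2^{-k}+\int_{(2^k,\infty)}\frac{2^k}yH(y)\eta(\dd y)+\int\Big(T_kx\wedge\frac1{T_kx}\Big)H(1/x)\pi(\dd x).
\]
Summing geometric series, we obtain $\sum_k\eps_k<\infty$.

Let $B_0=(0,1/T]$, $B_1=(1/T,1/v]$ and $B_2=(1/v,\infty)$, and decompose
\begin{equation}\label{eq:dec}
X^*-\E X^*=Z+Y_{B_0}+(Y_{B_1}-L_{B_1})+(Y_{B_2}-L_{B_2})+L_{B_1\cup B_2},
\end{equation}
where $Z(t)=\iiint_{|z|>vx}zf_t\,\dd(\mu-\nu)$. We show that, outside events whose probabilities are summable in $k$, the first four terms are at most $Cv$ in absolute value on $[0,T]$, and the last is within $Cv$ of $\sigma_k$ times a Brownian motion.

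\emph{The terms $Z$ and $Y_{B_0}$.} Since $f_t$ increases with $t$, \eqref{eq:f} gives
\[
\E\sup_{t\le T}|Z(t)|\le2T\int_{(v,\infty)}y\,\eta(\dd y)\le2v\eps_k .
\]
By \eqref{eq:g}, the stationary process $Y_{B_0}'$ has variance at most $A\kappa\int_{B_0}x^{-1}\pi(\dd x)$. Hence, by the Cauchy--Schwarz inequality,
\[
\E\sup_{t\le T}Y_{B_0}(t)^2\le A\kappa T^2\int_{B_0}x^{-1}\pi(\dd x)\le A\kappa v^2\eps_k .
\]
So each supremum exceeds $v$ with probability at most $C\eps_k$.

\emph{The set $B_1$.} Apply Lemma \ref{lem:max} with $h=\eps_kT$, $\theta=(2v)^{-1}\log(1/\eps_k)$ and $u=4v$. Then $q\le\kappa\eps_k^{-1/2}$, and by \eqref{eq:dk}
\[
\int_{B_1}(h\vee x^{-1})x^{-2}\pi(\dd x)\le\eps_kTD(v)+\eps_kv^2\le C\eps_kv^2 .
\]
The resulting bound is $12\eps_k^{-1}\eps_k^2\exp\{C\eps_k^{1/2}\log^2\eps_k\}\le C\eps_k$.

\emph{The set $B_2$.} Put $N(\theta)=\theta\int_{(0,v]}y^3e^{\theta y}\eta(\dd y)$ and $\theta_k=c_1v^{-1}\log T$, with $c_1$ to be chosen. The sequence $\theta_k$ is bounded, because $r(t)/\log t$ is nondecreasing.

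Let first $\rho<1/2$, so that $H(y)\ge y^p$ for some $p>2$ and all large $y$. Put $w(y)=\log H(y\vee y_0)$ with $y_0$ large, and $\eps=1/2-1/p$. Then $y^2e^{2\eps w(y)}\le CH(y)$. As $\log H(y)/y$ is nonincreasing on $[y_0,\infty)$, we have $\theta_ky\le c_1w(y)$ for $y\le v$. Thus, if $c_1\le\eps$ is small enough,
\begin{equation}\label{eq:N}
N(\theta_k)\le\frac{c_1}\eps\int y^2e^{2\eps w(y)}\eta(\dd y)\le\frac{\sigma^2}2 .
\end{equation}
For $\theta=\theta_k$ it follows that $\int x^{-2}q\,\dd\pi\le\sigma^2+N(\theta_k)\le2\sigma^2$.

If $\rho=1/2$, take $c_1=1/4$. Then $\int x^{-2}q\,\dd\pi\le\sigma^2T^{1/4}$ and $T=v^{2+o(1)}$. In both cases $\theta_k\int x^{-2}q\,\dd\pi\le C$. Lemma \ref{lem:max} with $h=v$ and $u=Kv$ now gives the bound $12\,T^{1-c_1(K-C)}$, which is at most $12/T$ for a large constant $K$.

\emph{The L\'evy process.} The process $L_{B_1\cup B_2}$ has variance $\sigma_k^2$ at time one. So Lemma \ref{lem:sakh} applies, with any horizon not exceeding $T$, as soon as $N(\theta)<\sigma_k^2$. For $\rho<1/2$ take $\theta=\theta_k$, which is allowed by \eqref{eq:N}, and $u=Kv$. The exceptional probability is at most $CT^{1/2-c_0c_1K}\le C/T$ for large $K$.

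For $\rho=1/2$ put
\[
\eps_k'=2^{-k}+Tv^{-3}\int_{(0,v]}y^3\eta(\dd y).
\]
As $T_k8^{-k}$ eventually decreases geometrically, $\sum_{k\ge1}T_k8^{-k}y^3\bone(y\le2^k)\le CH(y)$. Hence $\sum_k\eps_k'<\infty$. Let $Q=T/(v^2\eps_k')\ge c/\eps_k'$ and $\theta=(2v)^{-1}\log Q$. Then $N(\theta)\le Q^{-1/2}\log Q\to0$ and $\theta\sqrt T\le Q$. With $u=4v/c_0$, the exceptional probability is at most $CQ\cdot Q^{-2}\le C\eps_k'$.

\emph{Conclusion.} For each $k>k_0$, apply \eqref{eq:dec} to $\Lambda$ shifted in time by $T_{k-1}$, on an interval of length $T_k-T_{k-1}$. The L\'evy processes of different blocks depend on disjoint time strips, so they are independent. Coupling them by independent randomizations gives independent Brownian pieces, which we concatenate to form $W$. By the Borel--Cantelli lemma, the oscillation of $X^*-\E X^*-G$ on $[T_{k-1},T_k]$ is eventually at most $C2^k$. On this block the accumulated error is therefore $O(2^k)$, while $r(t)\ge2^{k-1}$.
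\end{proof}

\begin{corollary}\label{cor:sqrt}
If $\sigma<\infty$, then \eqref{eq:M} holds for an admissible $r=o(\sqrt t)$ of index $1/2$. Consequently, statement 1(b) of Theorem \ref{thm:two} and \eqref{eq:LIL} hold. Moreover, any approximation \eqref{eq:approx} with error $o(\sqrt{t\log\log t})$ has $m=\E X(0)$ and $\varsigma=\sigma$.
\end{corollary}

\begin{proof}
Condition \eqref{eq:M} holds for $K\sqrt t$ with any $K>0$, so Lemma \ref{lem:diag} provides $r$. The process $G$ is a Brownian motion run with the clock $V(t)=\int_0^t\sigma(s)^2\dd s\sim\sigma^2t$. The remaining claims follow from the LIL for Brownian motion.
\end{proof}

\begin{lemma}\label{lem:var}
Assume \eqref{eq:M}, and let $e_k>0$ satisfy $d_k\le Ce_k^2$. For a Brownian motion $W'$, let $E(W')$ be the event that, for all large $k$,
\[
\sup_{t\in[T_{k-1},T_k]}\big|(G-\sigma W')(t)-(G-\sigma W')(T_{k-1})\big|\le\sigma e_k\sqrt{T_k}.
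\]
\begin{enumerate}
\item If $\sum_k\exp\{-e_k^2/(2d_k^2)\}<\infty$, then $\p(E(W))=1$.
\item If $\p(E(W'))>0$ for some $W'$, then $\sum_k\exp\{-4e_k^2/d_k^2\}<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the $k$th block, the increments of $G-\sigma W$ are those of $-\sigma d_kW$. So part 1 follows from the reflection principle and the Borel--Cantelli lemma.

For part 2, divide the increments of $\sigma W'$ and $G$ over the $k$th block by $\sigma\sqrt{T_k-T_{k-1}}\ge\sigma\sqrt{3T_k/4}$. Lemma \ref{lem:gauss} gives $\sum_kd_k^2\exp\{-8e_k^2/(3d_k^2)\}<\infty$. It remains to note that $\exp\{-e_k^2/d_k^2\}\le e^{-c/d_k}\le Cd_k^2$.
\end{proof}

A large jump of $\Lambda$ does not produce a jump of $X^*$. We detect it instead in a window whose length is a suitable multiple of $r(t)$.

\begin{lemma}\label{lem:nec}
Let $\lambda\ne0$ and let $r$ be admissible. If $X^*$ is $O(r)$-approximable, then
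\begin{equation}\label{eq:first}
\int^\infty\overline\eta(Kr(t))\,\dd t<\infty
\end{equation}
for some $K>0$. If it is $o(r)$-approximable and $r(t)/\log t\to\infty$, then \eqref{eq:first} holds for all $K>0$.
\end{lemma}

\begin{proof}
Let $\ell=\lim\log t/r(t)$. Choose $C_0$ so that $\limsup|X^*(t)-mt-\varsigma W(t)|/r(t)\le C_0$ with probability greater than $3/4$. In the second case $\ell=0$ and we take $C_0=0$. Put $h_n=\lceil Kr(n)/z_0\rceil$ and
\[
\xi_n=\frac{X^*(n+h_n)-X^*(n)-mh_n}{r(n)},\qquad\phi_n(x,s)=\frac{f_{h_n}(x,s-n)}{r(n)} .
\]
Almost surely $|W(n+h_n)-W(n)|\le2\sqrt{h_n\log n}$ for large $n$. So, with probability greater than $3/4$,
\[
\limsup_n|\xi_n|\le2C_0+2\varsigma\sqrt{K\ell/z_0}<\frac K{25A}.
\]
The last inequality holds for large $K$ in the first case, and for all $K>0$ in the second. By Lemma \ref{lem:jumps}, the set where $M:=\sup_n|z|\phi_n(x,s)\ge K/(12A)$ has finite $\nu$-measure.

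We claim that this set contains every $(x,s,z)$ with $s$ large, $|z|\ge z_0$ and $|z|/x>Kr(s)$. Let $n_0=\lfloor s\rfloor$ and $n_{i+1}=n_i+h_{n_i}$, and let $n_l$ be the last of these numbers not exceeding $s+2A/x$. Since $r(n)\le r(n_0)n/n_0$ for $n\geq n_0$, we have $h_n\le h_{n_0}+n-n_0$ for all $n\ge n_0$ once $s$ is large. Thus
\[
\sum_{i\le l}h_{n_i}\le2(n_l-n_0)+h_{n_0}\le\frac{4A}x+\frac{2Kr(s)}{z_0}\le\frac{6A|z|}{z_0x}.
\]
By \eqref{eq:g} and Markov's inequality, at least half of the mass of $g(x,\cdot)$ lies in $[0,2A/x]$. The windows $[n_i,n_{i+1}]$, $i\le l$, cover $[s,s+2A/x]$. Therefore
\[
\frac{|z|}{2x}\le M\sum_{i\le l}r(n_i)\le\frac{Mz_0}K\sum_{i\le l}h_{n_i}\le\frac{6AM|z|}{Kx},
\]
which proves the claim.

Integrating in $s$, we find $y_1$ such that $H(|z|/(Kx))$ is $(\pi\times\lambda)$-integrable over $\{|z|\ge z_0,\ |z|/x>y_1\}$. In particular, $H(z_0/(Kx))$ is $\pi$-integrable over $\{z_0/x>y_1\}$. For $|z|<z_0$ we have $H(|z|/(Kx))\le(z/z_0)^2H(z_0/(Kx))$. Hence $\int_{(y_1,\infty)}H(y/K)\eta(\dd y)<\infty$, which is \eqref{eq:first}.
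\end{proof}

The following is an analogue of B\'artfai's theorem \cite{Bartfai}. As in the iid case, a path known up to $o(\log t)$ determines the cumulants.

\begin{lemma}\label{lem:log}
If $\lambda\ne0$, then $X^*$ is not $o(\log t)$-approximable.
\end{lemma}

\begin{proof}
Suppose that it is. By Lemma \ref{lem:nec}, $\sigma<\infty$ and $\int y^2e^{\theta_0y}\eta(\dd y)<\infty$ for some $\theta_0>0$. By Corollary \ref{cor:sqrt}, $m=\E X(0)$. Let $|\theta|$ be small, $h=\log T$, and
\[
\xi(t)=X^*(t+h)-X^*(t)-mh,\qquad M_T=\frac1T\int_0^Te^{\theta\xi(t)}\dd t .
\]
By \eqref{eq:f} and dominated convergence, as $T\to\infty$,
\[
\frac{\log\E M_T}h\to\psi(\theta):=\frac{b\theta^2}2m_{-2}(\pi)+\iint\Big(e^{\theta z/x}-1-\frac{\theta z}x\Big)\pi(\dd x)\lambda(\dd z).
\]
Write $f=f_h(x,s)$ and $\tilde f=f_h(x,s-t)$. Then $\E e^{\theta(\xi(0)+\xi(t))}=(\E M_T)^2e^{\Gamma(t)}$, where
\[
\Gamma(t)=b\theta^2\iint f\tilde f\,\dd s\,\dd\pi+\iiint(e^{\theta zf}-1)(e^{\theta z\tilde f}-1)\,\dd\nu .
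\]
The last integrand lies between $0$ and $\theta^2z^2f\tilde fe^{2|\theta z|/x}$. Moreover, $\int f\tilde f\,\dd s\le h/x^2$ and $\iint f\tilde f\,\dd s\,\dd t=h^2/x^2$. Hence $0\le\Gamma\le C\theta^2h\le h/2$ and $\int\Gamma(t)\dd t\le Ch^2$. Consequently
\[
\frac{\Var M_T}{(\E M_T)^2}\le\frac1T\int_\R(e^{\Gamma(t)}-1)\dd t\le CT^{-1/2}\log^2T\to0,
\]
and $h^{-1}\log M_T\to\psi(\theta)$ in probability.

For the increments of $\varsigma W$ the same computation applies, with $\Gamma(t)=\varsigma^2\theta^2(h-|t|)_+$, and the limit is $\varsigma^2\theta^2/2$. An error $o(\log T)$ does not affect the limit, so $\psi$ is quadratic near zero. This contradicts $\psi^{(4)}(0)=\int y^4\eta(\dd y)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $r(t)=O(\sqrt t)$, \eqref{eq:first} implies $\sigma<\infty$. By \eqref{eq:delta2}, it then implies \eqref{eq:M} for the rate $Kr/z_0$. The last sentence of the theorem follows from Lemma \ref{lem:nec} and Corollary \ref{cor:sqrt}.

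1. Both sides of the equivalence imply \eqref{eq:first} for some $K$. Multiplying $r$ by a large constant, we may therefore assume \eqref{eq:M}. Put
\[
\Sigma(K)=\sum_k\exp\left\{-\frac{K4^k}{T_kd_k^2}\right\}.
\]
By \eqref{eq:dk}, Lemma \ref{lem:var} applies with $e_k$ equal to any multiple of $2^k/\sqrt{T_k}$. Together with Lemma \ref{lem:block}, it shows that $X^*$ is $O(r)$-approximable if and only if $\Sigma(K)<\infty$ for some $K$. It also shows that $o(r)$-approximability implies $\Sigma(K)<\infty$ for all $K>0$.

If $\rho<1/2$, then $4^k/(T_kd_k^2)\ge cT_k4^{-k}$ grows geometrically, so $\Sigma(K)<\infty$. Also $I(r)<\infty$ by \eqref{eq:small}. Thus both sides hold.

If $\rho=1/2$, then $T_{k+1}\asymp T_k$, and $d_k\asymp\delta(2^k)$ by \eqref{eq:delta2} and \eqref{eq:dk}. Compare the $k$th term of $\Sigma$ with the integral of the second term of $I$, first over $[T_{k-1},T_k]$ and then over $[T_k,T_{k+1}]$. This gives
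\begin{equation}\label{eq:compare}
I(r)<\infty\ \Rightarrow\ \Sigma(C)<\infty,\qquad\Sigma(cK^2)<\infty\ \Rightarrow\ I(Kr)<\infty\quad(K\ge1).
\end{equation}
The second implication proves necessity. For sufficiency, choose the initial constant so large that also $I(r)<\infty$, and use the first.

2. Sufficiency follows from Lemma \ref{lem:diag} and part 1. Conversely, let $X^*$ be $o(r)$-approximable. Lemma \ref{lem:log} gives $r(t)/\log t\to\infty$. By Lemma \ref{lem:nec}, \eqref{eq:M} then holds for every positive multiple of $r$. Apply the proof of part 1 to any such multiple. Its series $\Sigma$ converges for all parameters, so its integral $I$ is finite, by \eqref{eq:small} if $\rho<1/2$ and by \eqref{eq:compare} if $\rho=1/2$.
\end{proof}

\section{Proof of Theorem \ref{thm:two}}\label{sec:p2}

1. By Corollary \ref{cor:sqrt}, (a) implies (b) and \eqref{eq:LIL}. Clearly (b) implies (c). Assume (c), and choose $K$ so that
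\begin{equation}\label{eq:Kbound}
\limsup_{t\to\infty}\frac{|X^*(t)-mt|}{\sqrt{2t\log\log t}}\le K
\end{equation}
with positive probability. For large $n$ write $X^*=Y+Z$. Here $Y$ is generated by the Gaussian part and the compensated jumps with $|z|\le n$, both restricted to $x>1/n$, and $Z$ is independent of $Y$. Let $Y'$ be a copy of $Y$ independent of $(Y,Z)$. Conditioning on $Z$, we see that with positive probability $Y+Z$ and $Y'+Z$ both satisfy \eqref{eq:Kbound}. But $Y-Y'$ is a centered integrated supOU process to which \eqref{eq:LIL} applies. Hence
\[
2\Big(b+\int_{|z|\le n}z^2\lambda(\dd z)\Big)\int_{(1/n,\infty)}x^{-2}\pi(\dd x)\le4K^2 .
\]
Letting $n\to\infty$ gives (a).

2. By part 1, both statements imply $\sigma<\infty$. Take $r=o(\sqrt t)$ from Corollary \ref{cor:sqrt}, with the corresponding $T_k$, $d_k$ and $G$. Then $T_{k+1}/T_k\to4$ and $\log\log T_k\sim\log k$. Let $\Delta(u)$ be the left side of \eqref{eq:tau}. By \eqref{eq:delta1} and \eqref{eq:dk}, $c\Delta(8^k)\le d_k\le C\Delta(2^{k/2})$ for large $k$. So \eqref{eq:tau} is equivalent to
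\begin{equation}\label{eq:dtau}
d_k=o\big((\log k)^{\tau-1/2}\big).
\end{equation}
We apply Lemma \ref{lem:var} with $e_k=\eps(\log k)^\tau$. Under \eqref{eq:dtau}, its first part applies for every $\eps>0$. Summing over the blocks gives $G(t)-\sigma W(t)=o(\sqrt t(\log\log t)^\tau)$, and Lemma \ref{lem:block} yields the approximation.

Conversely, if the approximation exists, the second part shows that the series $\sum_k\exp\{-4\eps^2(\log k)^{2\tau}/d_k^2\}$ converges for every $\eps>0$. Its terms are nonincreasing, so they are eventually at most $1/k$. This is \eqref{eq:dtau}. \qed

\section{Proof of Theorem \ref{thm:gauss}}\label{sec:p3}

Necessity follows by applying Lemma \ref{lem:gauss} to Haar coefficients. For sufficiency, we first compare $X^*$ with its innovation process (Lemma \ref{lem:wold}). We then move the large excursions of the difference into a drift of finite energy (Lemma \ref{lem:drift}), and remove the drift by an exact coupling. A related device for Gaussian sequences, namely a change of law followed by an eventually exact coupling, appears in \cite[Section 7]{Sharp}. We claim no priority for that device, or for the Gaussian exponent displayed in Section \ref{sec:main}; our aim is the exact test. The energy needed to follow a Brownian path was studied in \cite{LS}.

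By Theorem \ref{thm:two} and the definition of $J$, all statements involved imply $\sigma<\infty$. We may assume that $\sigma=1$ and $a=0$. Put $r_k=r(2^k)$, $D_j=D(2^j)$ for $j\ge1$, and $D_0=m_{-2}(\pi)$. Define
\[
\Sigma_G(K)=\sum_{0\le j\le k}2^{k-j}D_j^2\exp\left\{-\frac{Kr_k^2}{2^jD_j^2}\right\}.
\]
The terms with $j=0$ are always summable, since $\rho>0$. Compare the other terms with the integrand of $J$ on $t\in[2^k,2^{k+1}]$, with $h\in[2^{j-1},2^j]$ or $h\in[2^j,2^{j+1}]$. This shows that $J(Kr)<\infty$ for some (all) $K$ if and only if $\Sigma_G(K)<\infty$ for some (all) $K$.

Write $\hat\phi(\omega)=\int e^{-\ii\omega t}\phi(t)\dd t$, and normalize $\dd\omega$ so that Plancherel's identity holds. Then
\[
\Var\int\phi(t)X(t)\dd t=\int|\hat\phi(\omega)|^2S(\omega)\dd\omega,\qquad S(\omega)=b\int\frac{\pi(\dd x)}{x^2+\omega^2},
\]
and
\begin{equation}\label{eq:S}
1-S(\omega)=b\int\frac{\omega^2}{x^2+\omega^2}\,x^{-2}\pi(\dd x)\ge0 .
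\end{equation}
Fix $\eps\in(0,\rho)$, and set $s_j=\max_{0\le i\le j}2^{\eps(j-i)}2^{i/2}D_i$. The monotonicity of $D_j$ and Potter's bounds \cite[Theorem 1.5.6]{BGT} give
\begin{equation}\label{eq:s}
2^\eps s_j\le s_{j+1}\le\sqrt2\,s_j,\qquad r_k\ge c\,2^{\eps n}r_{k-n}\quad(0\le n\le k).
\end{equation}

The next lemma uses the canonical moving average representation of $X$; see \cite{Okabe} for its structure when the covariance is completely monotone.

\begin{lemma}\label{lem:wold}
One can realize $X$ together with a Brownian motion $W_0$ of some filtration so that $R=X^*-W_0$ is an adapted Gaussian process with stationary increments, and
\[
\|R(t)-R(t')\|_2\le Cs_j\qquad\text{whenever }|t-t'|\le2^j,\ j\ge0 .
\]
\end{lemma}

\begin{proof}
The map $w\mapsto S(\sqrt w)$ is a Stieltjes function. By \cite[Theorems 7.3 and 6.10]{SSV}, the logarithm of its reciprocal equals a constant plus $\int_0^\infty(\frac u{1+u^2}-\frac1{w+u})\chi_0(u)\dd u$, with $0\le\chi_0\le1$. Using $S(0)=1$ and substituting $u=y^2$, we get
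\[
-\log S(\omega)=2\int_0^\infty\frac{\omega^2}{\omega^2+y^2}\chi(y)\frac{\dd y}y,\qquad0\le\chi\le1 .
\]
For $\operatorname{Re}p\ge0$ let $\Psi(p)=\int_0^\infty\frac p{p+y}\chi(y)\frac{\dd y}y$ and $\Phi=e^{-\Psi}$. Then $\operatorname{Re}\Psi\ge0$ and $|\Phi(\ii\omega)|^2=S(\omega)$. Thus $\Phi$ is a bounded analytic function on the right half-plane with square integrable boundary values, so it belongs to the Hardy space $H^2$. By the Paley--Wiener theorem, it is the Laplace transform of a real function $g_0\in L^2(0,\infty)$. We may therefore take $X(t)=\int_{-\infty}^tg_0(t-s)\dd W_0(s)$, where $W_0$ is a two-sided Brownian motion with $W_0(0)=0$, equipped with the filtration of its past increments.

By \eqref{eq:S}, $1-S(2^{-j})\le C\sum_{i\le j}4^{i-j}D_i\le C2^{-j/2}s_j$. As $S\ge S(1)>0$ on $[0,1]$,
\[
\int_0^{2^{-j}}\chi(y)\frac{\dd y}y\le-\log S(2^{-j})\le C2^{-j/2}s_j .
\]
Hence, for $|\omega|\le2^{-j}$,
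\[
|\Phi(\ii\omega)-1|\le\int_0^\infty\Big(1\wedge\frac{2^{-j}}y\Big)\chi(y)\frac{\dd y}y\le2^{-j}+C\sum_{i\le j}2^{i-j}2^{-i/2}s_i\le C2^{-j/2}s_j .
\]
Splitting the frequencies dyadically, we obtain for $0\le h\le2^j$
\[
\E R(h)^2=\int\frac{|e^{\ii\omega h}-1|^2}{\omega^2}|\Phi(\ii\omega)-1|^2\dd\omega\le C+C\sum_{i\le j}s_i^2\le Cs_j^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:drift}
If $\Sigma_G(K)<\infty$ for some $K$, then there is a progressively measurable process $u$ with $\E\int_0^\infty u(t)^2\dd t<\infty$ and
\[
R(t)-\int_0^tu(s)\,\dd s=O(r(t))\quad\text{a.s.}
\]
If $\Sigma_G(K)<\infty$ for all $K>0$, then $O$ can be replaced by $o$.
\end{lemma}

\begin{proof}
Put $F_k(K)=\sum_{j\le k}2^{k-2j}s_j^2\exp\{-Kr_k^2/s_j^2\}$. For each $j$ there is $n\le j$ with $s_j=2^{\eps n}2^{(j-n)/2}D_{j-n}$. By \eqref{eq:s}, the $j$th term of $F_k(K)$ is then at most $2^{-(1-2\eps)n}$ times the term of $\Sigma_G(cK)$ with indices $(j-n,k-n)$. Therefore
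\begin{equation}\label{eq:F}
\sum_kF_k(K)\le C\,\Sigma_G(cK).
\end{equation}

Let $u=0$ on an initial interval. For large $k$ we define $u$ on $[2^k,2^{k+1})$, using a level $v_k\ge s_0$ chosen below. For $t\le2^{k+1}$ put
\[
\tilde R(t)=R(t\vee2^k)-R(2^k),\qquad M_j(t)=2^{-j}\int_{t-2^j}^t\tilde R(s)\,\dd s .
\]
Lemma \ref{lem:wold} gives $\|M_j(t)-\tilde R(t)\|_2\le Cs_j$, $\|M_j'(t)\|_2\le C2^{-j}s_j$ and $\|\tilde R(t)\|_2\le Cs_k$.

Let $l$ be the largest $j\le k$ with $s_j\le v_k$. Set $V_j=M_j-M_{j+1}$ for $j<l$ and $V_l=M_l$, so that $M_0=\sum_{j\le l}V_j$. Define thresholds $\theta_j=v_k\sqrt{s_j/s_l}$, except that $\theta_l=0$ when $l<k$. Put
\[
U=\sum_{j\le l}\sgn(V_j)(|V_j|-\theta_j)_+,\qquad u=\sum_{j\le l}V_j'\,\bone(|V_j|>\theta_j).
\]
Then $u$ is progressively measurable, $U(t)=\int_{2^k}^tu(s)\dd s$, and $|M_0-U|\le\sum_j\theta_j\le Cv_k$.

The variables $V_j(t)$ and $V_j'(t)$ are centered Gaussian. H\"older's inequality therefore yields
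\[
\big\|V_j'(t)\bone(|V_j(t)|>\theta_j)\big\|_2\le C2^{-j}s_j\exp\{-cv_k^2/(s_js_l)\}.
\]
In the exceptional case $j=l<k$, this holds because $v_k<\sqrt2s_l$. By \eqref{eq:s} and $v_k\ge s_l$, we have $v_k^2/(s_js_l)\ge v_k^2/s_l^2+2^{\eps(l-j)}-1$. Summing over $j$ gives $\|u(t)\|_2\le C2^{-l}s_l\exp\{-cv_k^2/s_l^2\}$. With $v_k=K_kr_k$, this implies
\[
\E\int_{2^k}^{2^{k+1}}u(t)^2\dd t\le CF_k(cK_k^2).
\]
By \eqref{eq:F}, these bounds are summable if $K_k$ is a large constant. If $\Sigma_G(K)<\infty$ for all $K$, they are also summable when $K_k\to0$ slowly enough.

Finally, $|\tilde R-M_0|$ is bounded by the oscillation of $R$ on a unit interval. These oscillations are identically distributed and have moments of all orders, so a.s.\ $|\tilde R-M_0|=o(r_k)$ uniformly on the block. Hence $|\tilde R-U|\le(CK_k+o(1))r_k$ there. Since $\sum_{j\le k}r_j\le Cr_k$, summing over the blocks completes the proof.
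\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
\emph{Sufficiency.} Let $Y(t)=W_0(t)+\int_0^tu(s)\dd s$. By Lemma \ref{lem:drift}, $X^*-Y$ is $O(r)$, respectively $o(r)$. Switch the drift off when $\int_0^tu(s)^2\dd s$ reaches $n$. By Girsanov's theorem, the law of the resulting process is equivalent to Wiener measure on $C[0,\infty)$. This process equals $Y$ with probability tending to one. So the law of $Y$ is absolutely continuous with respect to Wiener measure.

Consider the $C[0,1]$-valued sequence $(Y(n+\cdot)-Y(n))_{n\ge0}$. By Kolmogorov's zero--one law, its distribution agrees on the tail $\sigma$-field with that of the corresponding Brownian sequence. Two random sequences in a Polish space with this property can be coupled so that they a.s.\ coincide from some index on; see \cite{Gold} and \cite[Chapter 4]{Thor}. Thus there is a Brownian motion $W$ for which $Y-W$ is eventually constant.

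\emph{Necessity.} By Corollary \ref{cor:sqrt}, $m=0$ and $\varsigma=1$. For $0\le j\le k$, take the $2^{k-j}$ dyadic intervals $E\subset[2^k,2^{k+1}]$ of length $2^j$, with their orthonormal Haar functions $\phi_E$. The variables $\zeta_E=\int\phi_E\dd W$ are iid standard normal. As $S\le1$, the covariance matrix of $\zeta'_E=\int\phi_E(t)X(t)\dd t$ is dominated by the identity.

By \eqref{eq:S}, $1-S(\omega)\ge cD_j$ for $|\omega|\ge2^{-j}$. By scaling, $\int_{|\omega|\ge2^{-j}}|\hat\phi_E|^2\dd\omega$ is a positive absolute constant. Hence $\Var\zeta_E'\le(1-cD_j)^2$ for a small $c>0$. Moreover,
\[
|\zeta_E-\zeta_E'|\le4\cdot2^{-j/2}\sup_{t\in[2^k,2^{k+1}]}|X^*(t)-W(t)| .
\]
So Lemma \ref{lem:gauss} applies with $d_E=cD_j$ and $e_E=K2^{-j/2}r_k$, for some $K$ in the case of $O(r)$ and for every $K>0$ in the case of $o(r)$. It gives $\Sigma_G(CK^2)<\infty$, as required.
\end{proof}

\section*{Appendix: Mixed moving averages}

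Let $x$ now range over a Borel space with a $\sigma$-finite measure $\pi$. As in \cite{GKM}, consider $X(t)=\iint g(x,t-s)\Lambda(\dd x,\dd s)$, where $g\ge0$ and $g(x,u)=0$ for $u<0$. Suppose that $F(x)=\int g(x,u)\dd u$ is positive and $\pi$-integrable. Suppose also that \eqref{eq:rep} holds, which is automatic if $\E|X(0)|<\infty$ \cite[Lemma 2.1]{GKM}.

\begin{theorem}\label{thm:mma}
Assume that for some $A\ge1$ and all $x$
\[
\int u\,g(x,u)\,\dd u\le AF(x)^2,\qquad\int g(x,u)^2\,\dd u\le AF(x).
\]
Then Theorems \ref{thm:main} and \ref{thm:two}, and parts 1 and 2 of Corollary \ref{cor:rates}, hold with $1/x$ replaced by $F(x)$ throughout.
\end{theorem}

\begin{proof}
After this replacement the assumptions become \eqref{eq:g} and $m_{-1}(\pi)<\infty$. Sections \ref{sec:pre}--\ref{sec:p2} use no other property of the kernel. The sets of values of $x$ occurring there are to be read as level sets of $F$, for instance $B_1=\{v\le F<T\}$.
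\end{proof}

The first assumption is Assumption 2 of \cite{GKM}, and the second holds for every bounded kernel. For a trawl process with a continuous nonincreasing trawl function $\psi$, we have $g(x,u)=\bone(0\le u\le F(x))$ and $\pi(\{F>u\})=\psi(u)$. Thus, if $\lambda\ne0$ and $\gamma>2$, the integrated trawl process satisfies \eqref{eq:intro} if and only if $\int_0^\infty u^{\gamma-1}\psi(u)\dd u<\infty$ and $\int_{|z|>1}|z|^\gamma\lambda(\dd z)<\infty$.

\end{document}
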